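\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\tr}{\operatorname{tr}}

\title[Analytic generating sets and automatic continuity]{Analytic generating sets in Polish groups and automatic continuity}
\author{Claude}
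\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a subadditive real function on a Polish group is locally bounded as soon as it is bounded from above on an analytic set generating a non-meager subgroup. This gives a complete description of the analytic (in particular, Borel) members of the classes introduced by Ger and Kuczma in 1970: an upper bound on an analytic subset $T$ of a separable complete metric linear space $X$ forces the continuity of mid-point convex (or additive) functions if and only if $T$ spans $X$ over the rationals. We also settle the question whether positive functionals on a Banach $*$-algebra $A$ must be continuous when $A^2$ is closed and has finite codimension. The answer is affirmative for separable algebras, and negative in general, even if $A^2=A$.
\end{abstract}
\maketitle

\section*{Introduction}

In 1915 Bernstein and Doetsch \cite{BD} showed that a mid-point convex function on an open interval is continuous once it has an upper bound on some subinterval. Ostrowski \cite{Ost} replaced the subinterval by a set of positive measure, and Mehdi \cite{Mehdi} by a non-meager set with the Baire property.

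In 1970 Ger and Kuczma \cite{GK} turned these results into a classification problem. A subset $T$ of a topological linear space $X$ belongs to the class
\begin{itemize}
\item $\A(X)$ if every mid-point convex function $f:D\to\IR$ on an open convex set $D\supset T$ with $\sup f(T)<\infty$ is continuous;
\item $\B(X)$ if every additive $f:X\to\IR$ with $\sup f(T)<\infty$ is continuous;
\item $\C(X)$ if every additive $f:X\to\IR$ with $\sup|f|(T)<\infty$ is continuous.
\end{itemize}
Obviously $\A(X)\subset\B(X)\subset\C(X)$. The first two classes coincide for $X=\IR^n$ by \cite{MEK}, and for all Baire spaces $X$ by \cite{GKo}. The last two are different: for a discontinuous additive function $f$ the set $T=\{x:f(x)\le0\}$ is not in $\B(X)$, but it is in $\C(X)$ because $T-T=X$. Sm\'\i tal \cite{Sm} found a necessary and sufficient condition for membership in $\B(\IR^n)$. However, it quantifies over all $\IQ$-radial subsets of $\IR^n$ and is hard to verify even for a compact set.

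For two-sided bounds and analytic sets the situation is well understood. Following Jones \cite{Jones}, Kominek \cite{Kom} proved that an analytic set containing a Hamel basis belongs to $\C(\IR^n)$; see also \cite{BO}. The reason is that a two-sided bound passes to sums and differences, so that a Steinhaus-type theorem applies. An upper bound passes only to sums, and sums can stay small: Haight \cite{Haight} constructed an $F_\sigma$-set $T\subset\IR$ such that $T-T=\IR$ and all the sets $T+\dots+T$ have measure zero.

Accordingly, the known sufficient conditions for membership in $\A(X)$ and $\B(X)$ ask $T$ to be large in some additional sense. Banakh and Jab\l o\'nska \cite{BJ} proved that $\B(X)$ contains every subset of a metric linear space $X$ which is not null-finite. For complete $X$ this covers all Borel sets which are not Haar-null or not Haar-meager, and solves a problem of Baron and Ger \cite{BG}. Their criterion was extended to subadditive functions in \cite{BJJO}. The class $\B(\IR^n)$ is also known to contain all non-flat continua \cite{BJJ} and all analytic sets that cannot be covered by countably many closed sets of measure zero \cite{BBJ}. These results give partial answers to the following question.
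\smallskip

\noindent{\bf Problem A} (the Ger--Kuczma problem for analytic sets). {\em Which Borel, or analytic, sets belong to $\A(X)$ and $\B(X)$?}
\smallskip

The same difficulty with one-sided bounds appears in the theory of Banach algebras. A linear functional $f$ on a Banach $*$-algebra $A$ is {\em positive} if $f(a^*a)\ge0$ for all $a\in A$. If all such functionals are continuous, then the linear span $A^2$ of the set of products is closed and has finite codimension. Partial converses go back to Varopoulos \cite{Var} and Murphy \cite{Murphy}; for the history see \cite{D1} and \cite[\S5.5]{D2}. For separable $A$ with center $Z$, Loy \cite{Loy} proved that positive functionals are continuous if the span of $ZA$ has countable codimension; see also \cite{ElA}.
\smallskip

\noindent{\bf Problem B.} {\em Let $A$ be a Banach $*$-algebra such that $A^2$ is closed and has finite codimension. Is every positive functional on $A$ continuous?}
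\smallskip

We solve Problem A in all separable complete metric linear spaces. It turns out that no additional largeness is needed: {\em on analytic sets the three classes coincide, and they consist exactly of the sets spanning $X$ over $\IQ$.} We also show that {\em Problem B has an affirmative answer for separable algebras and a negative answer in general.} Both affirmative results follow from Theorem~\ref{t:main}, which concerns subadditive functions on arbitrary Polish groups.

The two ingredients of this theorem are prepared in Sections~\ref{s:witness} and \ref{s:descending}. The first is a measure of the kind used in \cite{BJ}. The second, which is the main new point, is an infinite descending sequence of measures, obtained from the boundedness theorem for analytic well-founded relations. Section~\ref{s:main} contains the proof of Theorem~\ref{t:main}. In Section~\ref{s:additive} we characterize the analytic sets that force the continuity of additive functionals on Polish groups, and in Section~\ref{s:convex} we solve Problem A. Section~\ref{s:positive} deals with positive operators and with the separable case of Problem B. Non-separable counterexamples are constructed in Section~\ref{s:nonsep}, and Section~\ref{s:prob} lists some remaining questions.

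\section{Preliminaries}

{\em Groups are not assumed to be Abelian.} They are written multiplicatively, with unit $e$, unless stated otherwise. For a subset $T$ of a group, $\langle T\rangle$ is the subgroup generated by $T$, and $T^n$ is the set of products of $n$ elements of $T$. We put $\w=\{0,1,2,\dots\}$ and $\IN=\w\setminus\{0\}$.

A function $f:G\to\IR$ on a group is {\em subadditive} if $f(xy)\le f(x)+f(y)$ for all $x,y\in G$. It is an {\em additive functional} if equality always holds. A function on a topological space is {\em locally bounded} if its absolute value is bounded on some neighborhood of each point.

A subset of a Polish space is {\em analytic} if it is empty or is a continuous image of a Polish space. Countable unions, finite products, continuous images and continuous preimages of analytic sets are analytic. A {\em Polish linear space} is a real topological linear space whose topology is Polish. {\em Involutions on topological algebras are assumed to be continuous.}

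For a Polish space $Y$ let $P(Y)$ be the space of Borel probability measures on $Y$ with the weak topology. This space is Polish, and its elements are inner regular with respect to compact sets \cite[17.23, 17.11]{Ke}. The Dirac measure at $y$ is denoted by $\delta_y$. A continuous map $\pi:Y\to Z$ induces a continuous map $\pi_*:P(Y)\to P(Z)$. The product $\mu\otimes\nu$ depends continuously on $(\mu,\nu)$ by \cite[Theorem 2.8]{Bil}. Hence for a Polish group $G$ the {\em convolution} $\mu*\nu$, that is, the image of $\mu\otimes\nu$ under multiplication, is a continuous operation on $P(G)$.

We use three classical theorems. The first is due to Pettis; see \cite[9.9, 21.6]{Ke}.

\begin{theorem}\label{t:Pettis} If $A$ is a non-meager analytic subset of a Polish group, then $AA^{-1}$ is a neighborhood of $e$. In particular, an analytic subgroup is either meager or open.
\end{theorem}

The second follows from the Jankov--von Neumann Theorem \cite[18.1]{Ke} and the universal measurability of analytic sets \cite[21.10]{Ke}.

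\begin{theorem}\label{t:lift} Let $\pi:\Gamma\to Y$ be a continuous map of Polish spaces. If $\mu\in P(Y)$ is concentrated on a Borel subset of $\pi(\Gamma)$, then $\mu=\pi_*\sigma$ for some $\sigma\in P(\Gamma)$.
\end{theorem}

A binary relation $\prec$ on a set $Y$ is {\em well-founded} if there is no sequence $(y_n)_{n\in\w}$ with $y_{n+1}\prec y_n$ for all $n$. Such a relation has an ordinal-valued rank function, given by $\mathrm{rk}(y)=\sup\{\mathrm{rk}(x)+1:x\prec y\}$. The third theorem is the boundedness theorem \cite[31.1]{Ke}.

\begin{theorem}\label{t:bound} If a well-founded relation on a Polish space $Y$ is an analytic subset of $Y\times Y$, then $\sup_{y\in Y}\mathrm{rk}(y)<\w_1$.
\end{theorem}

\section{A measure witnessing the unboundedness of a subadditive function}\label{s:witness}

In this section we convert a failure of local boundedness into a measure. The argument adapts the proof that null-finite Borel sets are Haar-null \cite[Theorem 6.1]{BJ}; compare also \cite{Ch} and \cite{BJJO}.

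\begin{lemma}\label{l:witness} Let $G$ be a Polish group and $f:G\to[0,\infty)$ be a subadditive function which is unbounded on every neighborhood of $e$. Then there is $\rho\in P(G)$ such that $f$ is unbounded on every Borel set $B\subset G$ with $\rho(B)>0$.
\end{lemma}

\begin{proof} Fix a complete compatible metric $d$ on $G$. Starting from $F_0=\{e\}$, choose points $x_k\in G$ and finite sets $F_{k+1}=F_k\cup F_kx_k$ so that
\begin{equation}\label{eq:xk}
d(ux_k,u)\le2^{-k}\quad\text{and}\quad f(x_k)\ge k+f(u)+f(u^{-1})\qquad\text{for all }u\in F_k.
\end{equation}
This is possible because the first inequality holds on a neighborhood of $e$. For $\e\in\{0,1\}^\w$ put $u_k(\e)=x_0^{\e_0}\cdots x_{k-1}^{\e_{k-1}}\in F_k$. The maps $u_k$ converge uniformly to a continuous map $\Phi:\{0,1\}^\w\to G$. Let $\lambda$ be the Haar measure on $\{0,1\}^\w$ and let $\rho=\Phi_*\lambda$.

Take a Borel set $B$ with $\rho(B)>0$ and put $E=\Phi^{-1}(B)$. Denote by $\e^{(k)}$ the sequence $\e$ with its $k$-th coordinate switched, and consider the sets
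$$E_k=\{\e\in\{0,1\}^\w:\e_k=0,\ \e^{(k)}\in E\}.$$
Then $\lambda(E_k)=\lambda(\{\e\in E:\e_k=1\})$. Approximating $E$ in measure by clopen sets, we see that these numbers tend to $\frac12\lambda(E)>0$. So some point $\e$ belongs to $E_k$ for infinitely many $k$.

Fix such a number $k$ and put $u=u_k(\e)$. For $n>k$ we have $u_n(\e^{(k)})=ux_ku^{-1}u_n(\e)$. Passing to the limit gives $x_k=u^{-1}\Phi(\e^{(k)})\Phi(\e)^{-1}u$. By subadditivity and \eqref{eq:xk},
$$f\big(\Phi(\e^{(k)})\big)\ge k-f\big(\Phi(\e)^{-1}\big).$$
Since $\Phi(\e^{(k)})\in B$ and $k$ can be arbitrarily large, $f$ is unbounded on $B$.
\end{proof}

\section{Descending sequences of measures}\label{s:descending}

In this section we construct the measures that will allow us to solve an infinite system of equations in a Polish group.

To see which system is needed, consider an additively written Abelian group $G=T-T$ and an additive functional $f$ with $f\le0$ on $T$. Suppose that points $t_n,s_n\in T$ and $r_n\in G$ satisfy
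\begin{equation}\label{eq:model}
t_n-s_n=r_n-s_{n+1}\qquad(n\in\w).
\end{equation}
Then $t_0-s_0=(r_0+\dots+r_n)-(t_1+\dots+t_n)-s_{n+1}$, and therefore $f(t_0-s_0)\ge f(r_0)+\dots+f(r_n)$ for every $n$. This is impossible if all $f(r_n)\ge1$. So, for a discontinuous $f$, we would like to solve \eqref{eq:model} with large values $f(r_n)$.

The obstacle is that the recursion runs backwards: the pair $(t_n,s_n)$ is found from $s_{n+1}$, and there is no place to start. In this respect \eqref{eq:model} resembles Tsirelson's equation in discrete time \cite{Yor}. We shall first solve the recursion at the level of measures.

The next lemma is the infinite convolution argument by which Haar-null sets are shown to form a $\sigma$-ideal; see \cite{Ch} and, for non-Abelian groups, the exposition in \cite[\S3.2]{EN}.

\begin{lemma}\label{l:upper} Let $G$ be a Polish group. For every sequence $(\mu_i)_{i\in\w}$ in $P(G)$ there is $\nu\in P(G)$ such that for each $i\in\w$ we have $\nu\le k_i\cdot(\alpha_i*\mu_i*\beta_i)$ for some $k_i\in\IN$ and $\alpha_i,\beta_i\in P(G)$.
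\end{lemma}

\begin{proof} Let $d$ be a complete compatible metric on $G$. We choose compact sets $K_i\subset G$ and points $g_i\in G$ by induction. Since the set $K_0\cdots K_{i-1}$ (equal to $\{e\}$ for $i=0$) is compact, there is an open neighborhood $V_i$ of $e$ such that $d(xy,x)\le2^{-i}$ for all $x\in K_0\cdots K_{i-1}$ and $y\in V_i$. Countably many left translates of $V_i$ cover $G$. Hence there are $g_i\in G$ and a compact set $K_i\subset V_i$ with $(\delta_{g_i}*\mu_i)(K_i)>0$. Let $\nu_i$ be the normalized restriction of $\delta_{g_i}*\mu_i$ to $K_i$. Then $\nu_i\le k_i\cdot(\delta_{g_i}*\mu_i)$ for some $k_i\in\IN$.

Endow $\prod_{i\in\w}K_i$ with the product of the measures $\nu_i$. The products $y_0\cdots y_n$ converge uniformly on this space to a continuous map $\Pi$. Let $\nu$ be the distribution of $\Pi$. For every $i$ the tail
$$\Pi_i(y)=(y_0\cdots y_i)^{-1}\Pi(y)=\lim_{n\to\infty}y_{i+1}\cdots y_n$$
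depends only on the coordinates with indices greater than $i$. So the three factors in $\Pi(y)=(y_0\cdots y_{i-1})\cdot y_i\cdot\Pi_i(y)$ are independent. If $\alpha_i'$ and $\beta_i$ are the distributions of the first and the third factor, then $\nu=\alpha_i'*\nu_i*\beta_i$. It remains to put $\alpha_i=\alpha_i'*\delta_{g_i}$.
\end{proof}

\begin{theorem}\label{t:descending} Let $G$ be a Polish group, $\Gamma$ be a Polish space and $\pi,\kappa:\Gamma\to G$ be continuous maps such that $\pi(\Gamma)$ has non-empty interior. For every $\rho\in P(G)$ there are measures $\sigma_n\in P(\Gamma)$ and $\alpha_n,\beta_n\in P(G)$, $n\in\w$, such that each $\pi_*\sigma_n$ is absolutely continuous with respect to $\alpha_n*(\kappa_*\sigma_{n+1})*\beta_n*\rho$.
\end{theorem}

\begin{proof} For $\sigma,\tau\in P(\Gamma)$ write $\tau\prec\sigma$ if
\begin{equation}\label{eq:prec}
\pi_*\sigma\le k\cdot\big(\alpha*(\kappa_*\tau)*\beta*\rho\big)
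\end{equation}
for some $k\in\IN$ and $\alpha,\beta\in P(G)$. It suffices to show that $\prec$ is not well-founded.

An inequality between finite Borel measures can be tested on bounded non-negative continuous functions. Hence for fixed $k$ the quadruples $(\tau,\sigma,\alpha,\beta)$ satisfying \eqref{eq:prec} form a closed subset of $P(\Gamma)^2\times P(G)^2$. It follows that the relation $\prec$ is analytic.

\begin{claim}\label{cl:upper} For every sequence $(\tau_i)_{i\in\w}$ in $P(\Gamma)$ there is $\sigma\in P(\Gamma)$ such that $\tau_i\prec\sigma$ for all $i\in\w$.
\end{claim}

\begin{proof} Apply Lemma~\ref{l:upper} to the measures $\mu_i=\kappa_*\tau_i$ to get $\nu$, $k_i$, $\alpha_i$ and $\beta_i$. Let $U$ be the interior of $\pi(\Gamma)$. As countably many left translates of $U$ cover $G$, there is $g\in G$ with $m:=(\delta_g*\nu*\rho)(U)>0$. By Theorem~\ref{t:lift}, the normalized restriction of $\delta_g*\nu*\rho$ to $U$ is equal to $\pi_*\sigma$ for some $\sigma\in P(\Gamma)$. Then for every $i\in\w$
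$$\pi_*\sigma\le\tfrac1m\,(\delta_g*\nu*\rho)\le\tfrac{k_i}m\,\big((\delta_g*\alpha_i)*(\kappa_*\tau_i)*\beta_i*\rho\big),$$
so $\tau_i\prec\sigma$.
\end{proof}

By Claim~\ref{cl:upper} and transfinite recursion, there is a family $(\tau_\xi)_{\xi<\w_1}$ in $P(\Gamma)$ such that $\tau_\eta\prec\tau_\xi$ whenever $\eta<\xi$. If $\prec$ were well-founded, we would have $\mathrm{rk}(\tau_\xi)\ge\xi$ for all $\xi<\w_1$, contrary to Theorem~\ref{t:bound}.
\end{proof}

\section{Upper bounds on analytic generating sets imply local boundedness}\label{s:main}

We are ready to prove the main result of the paper.

\begin{theorem}\label{t:main} Let $T$ be an analytic subset of a Polish group $G$ such that the subgroup $\langle T\rangle$ is not meager. Then every subadditive function $f:G\to\IR$ which is bounded from above on $T$ is locally bounded.
\end{theorem}

\begin{proof} If $f\le M$ on a symmetric neighborhood $V$ of $e$, then $|f(y)-f(x)|\le M$ for all $x\in G$ and $y\in xV$. So it is enough to bound $f$ from above on some neighborhood of $e$. Adding $e$ to $T$ and replacing $f$ by a positive multiple of the subadditive function $\max\{f,0\}$, we may assume that $e\in T$, that $f\ge0$, and that $f\le1$ on $T$.
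\smallskip

{\em Step 1: the maps $\pi$ and $\kappa$.} The group $\langle T\rangle$ is the union of the symmetric analytic sets $(TT^{-1})^n$, $n\in\IN$, and one of them is not meager. By Theorem~\ref{t:Pettis}, the set $(TT^{-1})^l$ is a neighborhood of $e$ for some $l\in\IN$. Choose a Polish space $\Gamma$ and a continuous surjection $\gamma\mapsto(t_1,s_1,\dots,t_l,s_l)$ from $\Gamma$ onto the $2l$-th Cartesian power of $T$. Put
$$\pi(\gamma)=t_1s_1^{-1}\cdots t_ls_l^{-1}\quad\text{and}\quad\kappa(\gamma)=s_1^{-1}\cdots s_l^{-1}.$$
These maps are continuous, and $\pi(\Gamma)=(TT^{-1})^l$ has non-empty interior.

Since $\kappa(\gamma)^{-1}=s_l\cdots s_1$, we have $f(\kappa(\gamma)^{-1})\le l$. The identity
$$s_i^{-1}=(s_{i-1}\cdots s_1)\,\kappa(\gamma)\,(s_l\cdots s_{i+1})$$
gives $f(s_i^{-1})\le f(\kappa(\gamma))+l-1$, and hence $f(\pi(\gamma))\le l\cdot(f(\kappa(\gamma))+l)$. Thus, with $L=l^2$,
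\begin{equation}\label{eq:L}
f\big(\kappa(\gamma)^{-1}\big)\le L\quad\text{and}\quad f(\pi(\gamma))\le L\cdot\big(f(\kappa(\gamma))+1\big)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Suppose that $f$ is unbounded on every neighborhood of $e$. Let $\rho$ be the measure from Lemma~\ref{l:witness}, and let $\sigma_n,\alpha_n,\beta_n$ be the measures that Theorem~\ref{t:descending} provides for $\pi$, $\kappa$ and $\rho$.
\smallskip

{\em Step 2: choosing the equations.} We construct compact sets $K_n\subset\Gamma$ with $\sigma_n(K_n)>0$, points $a_n,b_n,r_n\in G$ and numbers $C_n\ge0$ such that $C_0=0$ and for every $n\in\w$
\begin{itemize}
\item[(a)] $a_n\,\kappa(K_{n+1})\,b_nr_n\subset\pi(K_n)$;
\item[(b)] $f(r_n)>nL^n+C_n+f(a_n^{-1})+f(b_n^{-1})+L$;
\item[(c)] $C_{n+1}=L\cdot\big(C_n+f(a_n^{-1})+f((b_nr_n)^{-1})+1\big)$.
\end{itemize}
Let $K_0$ be any compact set with $\sigma_0(K_0)>0$. Assume that $K_n$ and $C_n$ have been defined. The compact set $\pi(K_n)$ has positive measure with respect to $\pi_*\sigma_n$, and therefore with respect to $\alpha_n*(\kappa_*\sigma_{n+1})*\beta_n*\rho$. This means that the closed set
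$$W=\{(a,\gamma,b,r)\in G\times\Gamma\times G\times G:a\,\kappa(\gamma)\,br\in\pi(K_n)\}$$
has positive measure with respect to $\alpha_n\otimes\sigma_{n+1}\otimes\beta_n\otimes\rho$. By the Fubini Theorem, there are $a_n,b_n\in G$ such that the Borel set
$$R=\big\{r\in G:\sigma_{n+1}(\{\gamma\in\Gamma:(a_n,\gamma,b_n,r)\in W\})>0\big\}$$
satisfies $\rho(R)>0$. By the choice of $\rho$, the function $f$ is unbounded on $R$, so we can pick $r_n\in R$ satisfying (b). Take for $K_{n+1}$ a compact subset of $\{\gamma:(a_n,\gamma,b_n,r_n)\in W\}$ with $\sigma_{n+1}(K_{n+1})>0$. Then (a) holds, and we define $C_{n+1}$ by (c).
\smallskip

{\em Step 3: solving the equations.} For $m\in\w$ let $Z_m$ be the set of sequences $(\gamma_n)_{n\in\w}$ in the compact space $\prod_{n\in\w}K_n$ such that
\begin{equation}\label{eq:chain}
\pi(\gamma_n)=a_n\,\kappa(\gamma_{n+1})\,b_nr_n
\end{equation}
for all $n<m$. The sets $Z_m$ are closed and decreasing. They are non-empty, since we can choose $\gamma_n\in K_n$ for $n\ge m$ arbitrarily and then find $\gamma_{m-1},\dots,\gamma_0$ one by one using (a). By compactness, some sequence $(\gamma_n)_{n\in\w}$ satisfies \eqref{eq:chain} for all $n\in\w$. Put $z_n=\pi(\gamma_n)$.

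By \eqref{eq:chain}, $\kappa(\gamma_{n+1})=a_n^{-1}z_n(b_nr_n)^{-1}$. So the second inequality in \eqref{eq:L} yields
$$f(z_{n+1})\le L\cdot\big(f(z_n)+f(a_n^{-1})+f((b_nr_n)^{-1})+1\big).$$
In view of (c), it follows by induction that $f(z_n)\le L^nf(z_0)+C_n$ for all $n\in\w$. Equation \eqref{eq:chain} also gives $r_n=b_n^{-1}\kappa(\gamma_{n+1})^{-1}a_n^{-1}z_n$. Hence, by the first inequality in \eqref{eq:L},
$$f(r_n)\le f(b_n^{-1})+L+f(a_n^{-1})+L^nf(z_0)+C_n.$$
Comparing this with (b), we obtain $f(z_0)>n$ for every $n\in\w$, which is absurd.
\end{proof}

For Abelian groups the hypothesis of Theorem~\ref{t:main} is also necessary.

\begin{corollary}\label{c:sub} For an analytic subset $T$ of an Abelian Polish group $G$ the following conditions are equivalent:
\begin{enumerate}
\item every subadditive function $G\to\IR$ which is bounded from above on $T$ is locally bounded;
\item the subgroup $\langle T\rangle$ is open.
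\end{enumerate}
\end{corollary}

\begin{proof} Theorem~\ref{t:main} gives $(2)\Rightarrow(1)$. Assume that $\langle T\rangle$ is not open. Then it is meager, and so is the subgroup $H$ generated by $T$ and a countable dense subset of $G$. Hence $G/H$ is uncountable. Embed $G/H$ into a divisible Abelian group, and write the latter as a direct sum of countable groups. The group $G/H$ has non-trivial projections onto infinitely many summands, say $Q_0,Q_1,\dots$.

Let $G_n$ consist of those $x\in G$ whose image has trivial $Q_m$-coordinate for all $m\ge n$. These are proper subgroups containing $H$, and they increase to $G$. Being dense and proper, they have empty interior. The function $f(x)=\min\{n\in\w:x\in G_n\}$ is subadditive, vanishes on $T$, and is unbounded on every non-empty open set.
\end{proof}

\section{Applying the main theorem to additive functionals}\label{s:additive}

In this section we determine the analytic sets on which an upper bound forces the continuity of additive functionals on a Polish group.

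Let $G'$ denote the (algebraic) commutator subgroup of a Polish group $G$. For $T\subset G$ put
$$T^\sharp=\{x\in G:x^n\in\langle T\rangle G'\text{ for some }n\in\IN\}.$$
This is the preimage of the torsion subgroup of $G/(\langle T\rangle G')$. So $T^\sharp$ is a normal subgroup, and the quotient $G/T^\sharp$ is Abelian and torsion-free. If $T$ is analytic, then so is $T^\sharp$.

\begin{theorem}\label{t:additive} For an analytic subset $T$ of a Polish group $G$ the following conditions are equivalent:
\begin{enumerate}
\item every additive functional on $G$ which is bounded from above on $T$ is continuous;
\item every additive functional on $G$ which vanishes on $T$ is continuous;
\item the subgroup $T^\sharp$ is open.
\end{enumerate}
\end{theorem}

\begin{proof} The implication $(1)\Rightarrow(2)$ is trivial.
\smallskip

$(2)\Rightarrow(3)$. If $T^\sharp$ is not open, then it is meager and $G/T^\sharp$ is uncountable. Embed $G/T^\sharp$ into a linear space over $\IQ$. The image of a countable dense set $D\subset G$ spans a countable subspace, which cannot contain $G/T^\sharp$. Hence some non-zero additive functional $G\to\IQ$ vanishes on $T\cup D$. It is discontinuous because $D$ is dense.
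\smallskip

$(3)\Rightarrow(1)$. We may assume that $e\in T$. Let $f$ be an additive functional with $f\le M$ on $T$. For $m\in\IN$ consider the analytic set
$$S_m=\{y\in G:y^n\in T^{mn}G'\text{ for some }n\in\IN\}.$$
It contains $T^m$, and $f\le mM$ on $S_m$ because $f$ vanishes on $G'$.

Given $x\in T^\sharp$, we can find $m,n\in\IN$ and $t,s\in T^m$ with $x^n\in ts^{-1}G'$. Then $(xs)^n\in ts^{n-1}G'\subset T^{mn}G'$, so $x=(xs)s^{-1}\in\langle S_m\rangle$. Thus the subgroups $\langle S_m\rangle$ cover the open set $T^\sharp$, and one of them is not meager. By Theorem~\ref{t:main}, $|f|\le C$ on a neighborhood $U$ of $e$, for some constant $C$. If $V$ is a neighborhood of $e$ with $V^n\subset U$, then $|f|\le C/n$ on $V$. So $f$ is continuous.
\end{proof}

\section{Applying the main theorem to mid-point convex functions}\label{s:convex}

In this section we solve Problem A. A function $f:D\to\IR$ on a convex set is {\em mid-point convex} if $2f(\frac{x+y}2)\le f(x)+f(y)$ for all $x,y\in D$. We need two standard facts about such functions. First, $f((1-t)x+ty)\le(1-t)f(x)+tf(y)$ for all rational $t\in[0,1]$; see \cite[Chapter 5]{Kuczma}. Second, if $D$ is an open convex subset of a metric linear space and $f$ is bounded from above on a non-empty open subset of $D$, then $f$ is continuous. This is the Bernstein--Doetsch Theorem in the form given in \cite{Mehdi}; see also \cite[Corollary 11.2]{BJ}.

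\begin{theorem}\label{t:GK} For a non-empty analytic subset $T$ of a Polish linear space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $T\in\A(X)$;
\item $T\in\B(X)$;
\item $T\in\C(X)$;
\item $T$ spans $X$ over $\IQ$, that is, $T$ contains a Hamel basis of $X$ over $\IQ$;
\item some finite sum $(T-T)+\dots+(T-T)$ is a neighborhood of zero.
\end{enumerate}
\end{theorem}

\begin{proof} The implications $(1)\Rightarrow(2)\Rightarrow(3)$ follow from the definitions.
\smallskip

$(3)\Rightarrow(4)$. If (4) fails, then some non-zero $\IQ$-linear map $X\to\IQ$ vanishes on $T$. It is discontinuous since $X$ is connected.
\smallskip

$(4)\Rightarrow(5)$. Fix $t\in T$ and let $H$ be the additive group generated by $T-T$. By (4), the sets $\frac1mH+qt$, where $m\in\IN$ and $q\in\IQ$, cover $X$. So $H$ is not meager. Hence some finite sum of copies of $T-T$ is not meager, and Theorem~\ref{t:Pettis} yields (5).
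\smallskip

$(5)\Rightarrow(1)$. Let $f:D\to\IR$ be a mid-point convex function on an open convex set $D\supset T$, bounded from above on $T$. Condition (5) is invariant under translations, so we may assume that $0\in D$. Choose $M>f(0)$ such that $T$ is contained in the set $K=\{x\in D:f(x)\le M\}$. This set contains zero and is closed under convex combinations with rational coefficients.

For $x\in X$ take a rational $s>0$ with $sx\in D$. Then $f(tsx)\le(1-t)f(0)+tf(sx)\le M$ for all sufficiently small rational $t>0$. Therefore
$$p(x)=\inf\{r\in\IQ:r>0,\ x\in rK\}$$
is finite for every $x\in X$. The function $p$ is subadditive, because $rK+r'K\subset(r+r')K$ for positive rationals $r,r'$. Moreover, $p\le1$ on $T$. By (5), the additive group generated by $T$ is open. So Theorem~\ref{t:main} gives $n\in\IN$ and an open neighborhood $U$ of zero such that $p<n$ on $U$. Then $\frac1nU\subset K$, and $f$ is continuous by the Bernstein--Doetsch Theorem.
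\end{proof}

\begin{remark} If an analytic subset $T$ of a Polish linear space is not null-finite, then it satisfies (5) by \cite[Theorem 3.1]{BJ}. So for such sets Theorem~\ref{t:GK} contains the continuity criteria of \cite{BJ} for real functions, including the solution of the Baron--Ger Problem in separable spaces. (The criteria of \cite{BJ} apply also to non-analytic sets and non-separable spaces, which Theorem~\ref{t:GK} does not cover.) Theorem~\ref{t:GK} also places Haight's set in $\A(\IR)$, although its $\IQ$-convex hull has measure zero.
\end{remark}

\begin{remark}\label{r:coanalytic} Theorem~\ref{t:GK} cannot be extended to coanalytic sets in ZFC. Indeed, under $V=L$ the real line has a coanalytic Hamel basis \cite{Miller}. The additive function equal to $1$ on a Hamel basis takes only rational values, so a Hamel basis never belongs to $\C(\IR)$.
\end{remark}

\section{Applying the main theorem to positive operators and functionals}\label{s:positive}

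Positive operators between ordered Banach spaces are known to be continuous if both cones are closed and the cone of the domain is generating; see \cite{AT}. The classical proof sums a series of positive elements and needs the sum to be positive. For separable domains we can dispense with the closedness of the first cone.

\begin{corollary}\label{c:cone} Let $X$ be a Polish linear space and $X_+\subset X$ be an analytic set with $X_+-X_+=X$. Let $Y$ be a Banach space and $Y_+\subset Y$ be a closed convex cone with $Y_+\cap(-Y_+)=\{0\}$. Then every linear operator $u:X\to Y$ with $u(X_+)\subset Y_+$ is continuous.
\end{corollary}

\begin{proof} If a continuous linear functional $y^*$ on $Y$ is non-negative on $Y_+$, then $-y^*\circ u\le0$ on $X_+$, and $y^*\circ u$ is continuous by Theorem~\ref{t:GK}. By the Hahn--Banach Theorem, such functionals separate the points of $Y$. So the graph of $u$ is closed, and the Closed Graph Theorem applies.
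\end{proof}

A natural cone which is analytic but need not be closed is the set of finite sums $\sum a_i^*a_i$ in a separable Banach $*$-algebra. By a {\em Polish $*$-algebra} we mean a complex $*$-algebra with a Polish linear topology in which multiplication and involution are continuous. No unit is required.

\begin{theorem}\label{t:star} For a Polish $*$-algebra $A$ (in particular, for a separable Banach $*$-algebra) the following conditions are equivalent:
\begin{enumerate}
\item every positive functional on $A$ is continuous;
\item $A^2$ is closed and has finite codimension in $A$;
\item $A^2$ has at most countable codimension in $A$.
\end{enumerate}
\end{theorem}

\begin{proof} $(1)\Rightarrow(2)$. This part is well known. Linear functionals vanishing on $A^2$ are positive and hence continuous. So $A^2$ is closed and all linear functionals on the metrizable space $A/A^2$ are continuous. This space must be finite-dimensional. Otherwise it would contain a linearly independent sequence converging to zero, and some linear functional would be equal to $1$ on this sequence.
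\smallskip

The implication $(2)\Rightarrow(3)$ is trivial.
\smallskip

$(3)\Rightarrow(1)$. Let $f$ be a positive functional. Choose a countable set $B\subset A$ such that $A^2\cup B$ spans $A$ over $\IC$. After rescaling we have $|f(b)|\le1$ for all $b\in B$. The set
$$T=\{-a^*a:a\in A\}\cup\{ia^*a:a\in A\}\cup\{\lambda b:b\in B,\ \lambda\in\IC,\ |\lambda|\le1\}$$
is analytic, and $\operatorname{Re}f\le1$ on $T$. The polarization identity
$$4c^*a=\sum_{k=0}^3i^k(a+i^kc)^*(a+i^kc)$$
shows that the $\IQ$-linear span of $T$ contains all products. Hence it contains $A^2$ and is equal to $A$. By Theorem~\ref{t:GK}, the additive function $\operatorname{Re}f$ is continuous. So is $f$, because $f(a)=\operatorname{Re}f(a)-i\operatorname{Re}f(ia)$.
\end{proof}

\section{Non-separable counterexamples}\label{s:nonsep}

In this section we show that separability cannot be omitted from Theorems~\ref{t:GK} and \ref{t:star}. The cardinal $\cc$ of the continuum is identified with the corresponding initial ordinal. Recall that $\cc^\w=\cc$ and that $\cc$ has uncountable cofinality.

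\begin{example}\label{ex:closed} The real Hilbert space $X=\ell_2(\cc)$ contains a closed discrete set $T\in\C(X)\setminus\B(X)$.
\end{example}

\begin{proof} Let $f$ be a discontinuous linear functional on $X$, and let $\{x_\xi\}_{\xi<\cc}$ be an enumeration of the set $\{x\in X:f(x)\le0\}$. We choose points $y_\xi\in\ker f$ recursively. The closed linear span of $\{x_\eta\}_{\eta\le\xi}\cup\{y_\eta\}_{\eta<\xi}$ has density less than $\cc$, so it is a proper subspace. As $\ker f$ is dense, we can take $y_\xi$ at distance greater than $1$ from this subspace.

Put $T=\bigcup_{\xi<\cc}\{y_\xi,y_\xi+x_\xi\}$. Points with different indices are at distance greater than $1$, so $T$ is closed and discrete. Since $f\le0$ on $T$, we have $T\notin\B(X)$. The set $T-T$ contains all the points $\pm x_\xi$, so $T-T=X$ and $T\in\C(X)$.
\end{proof}

The counterexample to Problem B takes more work. The idea of exploiting non-separability by a transfinite construction comes from Dixon's examples of Banach algebras with pathological squares \cite{Dixon}.

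Let $H$ be the complex Hilbert space $\ell_2(\cc)$. Denote by $\cS$ the Banach space of trace class operators on $H$ with the trace norm $\|\cdot\|_1$, and by $\F$ its dense subspace of operators of finite rank. We identify $x\in\cS$ with its matrix $(x_{ik})_{i,k<\cc}$ in the standard basis, and recall that $\sum_j|x_{jj}|\le\|x\|_1$. Let $p_j$ be the orthogonal projection onto the $j$-th coordinate axis. We say that $x$ {\em lives below} $j$ if $x_{ik}=0$ unless $i,k<j$. Each $x\in\cS$ has only countably many non-zero entries. Consequently, $|\cS|=\cc$ and each $x\in\cS$ lives below some $j<\cc$.

\begin{proposition}\label{p:complement} There is a closed linear subspace $N\subset\cS$, invariant under taking adjoints, such that $N+\F=\cS$, $N\cap\F=\{0\}$, and the trace does not vanish identically on $N$.
\end{proposition}

\begin{proof} Let $Y$ be the set of self-adjoint operators $y\in\cS$ with zero diagonal and $\|y\|_1\le\frac12$. Write $Y=\{y_j:j<\cc\}$ so that each element is listed $\cc$ times. For $J\subset\cc$ put
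$$N(J)=\Big\{\sum_{j\in J}\lambda_j(p_j-y_j):(\lambda_j)_{j\in J}\in\ell_1(J)\Big\}.$$
The $j$-th diagonal entry of such a sum is $\lambda_j$. So $N(J)$ is the image of an isomorphic embedding of $\ell_1(J)$, and hence it is closed. It is clearly invariant under taking adjoints.

Define a set $J\subset\cc$ by recursion: $j\in J$ if and only if $y_j$ lives below $j$ and $y_j\notin N(J\cap[0,j))+\F$. We show that $N=N(J)$ has the required properties.

Each $y\in Y$ is equal to $y_j$ for some $j$ such that $y$ lives below $j$. If $j\notin J$, then $y\in N+\F$ by the definition of $J$. If $j\in J$, then $y=p_j-(p_j-y_j)\in N+\F$. It follows that $N+\F$ contains all elements of $\cS$ with zero diagonal. Any summable family is a coordinatewise product of two square summable families, so it is the diagonal of an operator of rank at most one. Hence $N+\F=\cS$. As $\F\ne\cS$, there exists $j\in J$, and $\tr(p_j-y_j)=1$.
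\smallskip

It remains to prove that $N\cap\F=\{0\}$. Suppose that an operator $x=\sum_{j\in I}\lambda_j(p_j-y_j)$ has rank $r\in\IN$, where $\emptyset\ne I\subset J$ and all the coefficients $\lambda_j$ are non-zero. If $I$ had a largest element $m$, then solving this equality for $y_m$ would give $y_m\in N(J\cap[0,m))+\F$, contrary to $m\in J$. So $I$ has no largest element. The numbers
$$t_i=\sum_{j\in I,\ j>i}|\lambda_j|\qquad(i\in I)$$
are therefore positive. They decrease with $i$, and their infimum is zero.

\begin{claim}\label{cl:large} For every $i\in I$ there is $j\in I$ such that $j>i$ and $|\lambda_j|\ge t_i/(2r)$.
\end{claim}

\begin{proof} Let $P$ be the orthogonal projection onto the coordinates with indices greater than $i$. Since $y_j$ lives below $j$ for $j\in I$, we have $PxP=v-w$, where
$$v=\sum_{j\in I,\ j>i}\lambda_jp_j\quad\text{and}\quad w=\sum_{j\in I,\ j>i}\lambda_jPy_jP.$$
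Here $\|v\|_1=t_i$ and $\|w\|_1\le t_i/2$. Let $Q$ be the orthogonal projection onto the range of $PxP$. It has rank at most $r$, and $(1-Q)v=(1-Q)w$. Therefore
$$t_i\le\|Qv\|_1+\|(1-Q)w\|_1\le r\cdot\max_{j\in I,\ j>i}|\lambda_j|+\frac{t_i}2,$$
which proves the claim.
\end{proof}

For a finite set $F\subset I$ let $x_F$ be the matrix $(x_{ik})_{i,k\in F}$. It is invertible when $F$ is a singleton. Assume that $x_F$ is invertible, and let $C$ be the sum of the absolute values of the entries of $x_F^{-1}$. Choose $i\in I$ with $i\ge\max F$ and $Ct_i<1/(2r)$, and take $j$ from Claim~\ref{cl:large}.

For $k\in F$ only the operators $y_m$ with $m>j$ contribute to the entries $x_{jk}$ and $x_{kj}$. So these entries have absolute value at most $t_i$. By the Schur complement formula,
$$\det x_{F\cup\{j\}}=\det x_F\cdot\Big(\lambda_j-\sum_{k,k'\in F}x_{jk}\,(x_F^{-1})_{kk'}\,x_{k'j}\Big).$$
The last sum has absolute value at most $Ct_i^2<t_i/(2r)\le|\lambda_j|$. Hence $x_{F\cup\{j\}}$ is invertible. By induction, $x$ has invertible submatrices of every finite size, which is impossible for an operator of rank $r$.
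\end{proof}

\begin{theorem}\label{t:nonsep} There exists a Banach $*$-algebra $A$ with isometric involution such that $A^2=A$ and $A$ admits a discontinuous positive functional.
\end{theorem}

\begin{proof} Let $N$ be the subspace from Proposition~\ref{p:complement}. Put $Z=\cS/N$ and let $q:\cS\to Z$ be the quotient map. The Banach space $Z$ inherits an isometric involution, and $q$ maps $\F$ bijectively onto $Z$. So the formula $\varphi(q(x))=\tr x$, $x\in\F$, defines a linear functional $\varphi$ on $Z$. If $\varphi$ were continuous, the density of $\F$ would give $\varphi\circ q=\tr$ on $\cS$, and the trace would vanish on $N$. Hence $\varphi$ is discontinuous.

Regard a vector $\xi\in H$ as an operator $\IC\to H$, and a functional $\eta$ in the dual space $H'$ as an operator $H\to\IC$. Then $\xi^*\in H'$, $\eta^*\in H$, $\xi\eta\in\F$ and $\|\xi\eta\|_1=\|\xi\|\,\|\eta\|$. Let $A$ be the $\ell_1$-sum $\IC\oplus H\oplus H'\oplus Z$ with the operations
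$$
\begin{aligned}
(\alpha,\xi,\eta,z)\cdot(\alpha_1,\xi_1,\eta_1,z_1)&=\big(\alpha\alpha_1,\ \alpha_1\xi,\ \alpha\eta_1,\ q(\xi\eta_1)\big),\\
(\alpha,\xi,\eta,z)^*&=(\bar\alpha,\ \eta^*,\ \xi^*,\ z^*).
\end{aligned}
$$
This product is modeled on the It\^o algebras of quantum stochastic calculus. It is associative, being the multiplication of the matrices
$$\begin{pmatrix}0&\xi&z\\0&\alpha&\eta\\0&0&0\end{pmatrix}$$
with the corner entry taken modulo $N$. The formulas show that $\|ab\|\le\|a\|\,\|b\|$, $(ab)^*=b^*a^*$ and $\|a^*\|=\|a\|$. So $A$ is a Banach $*$-algebra.

Put $u=(1,0,0,0)$. Then $uu=u$, $(0,\xi,0,0)u=(0,\xi,0,0)$, $u(0,0,\eta,0)=(0,0,\eta,0)$ and $(0,\xi,0,0)(0,0,\eta,0)=(0,0,0,q(\xi\eta))$. Since the operators $\xi\eta$ span $\F$ and $q(\F)=Z$, we conclude that $A^2=A$.

Finally, the linear functional $f(\alpha,\xi,\eta,z)=\varphi(z)$ is discontinuous. It is positive, because for $a=(\alpha,\xi,\eta,z)$ we have $f(a^*a)=\tr(\eta^*\eta)=\|\eta\|^2\ge0$.
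\end{proof}

\section{Some Open Problems}\label{s:prob}

We finish with questions that our method leaves open. Remark~\ref{r:coanalytic} uses the Axiom of Constructibility, while Theorem~\ref{t:bound} is specific to analytic relations.

\begin{problem} Assume Projective Determinacy. Does Theorem~\ref{t:main} hold for all projective sets $T$?
\end{problem}

The next question asks whether the criterion of \cite{BJ} becomes necessary after passing to convex hulls.

\begin{problem} Is there a Borel set which spans $\IR$ over $\IQ$ and has a null-finite $\IQ$-convex hull?
\end{problem}

Polynomial functions and convex functions of higher order give rise to analogs of the Ger--Kuczma classes; see \cite[Chapter 15]{Kuczma}.

\begin{problem} For which analytic sets $T\subset\IR$ is every polynomial function of order $n$ that is bounded from above on $T$ continuous?
\end{problem}

In the proof of Theorem~\ref{t:star} the continuity of the involution is needed only to make the set $\{a^*a:a\in A\}$ analytic.

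\begin{problem} Does Theorem~\ref{t:star} hold for separable Banach algebras with a discontinuous involution?
\end{problem}

\end{document}
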